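\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\epf}{\hfill $\square$ \medskip}
\newcommand{\FF}{{}_0^{}\mathcal F_0^{(2/\beta)}}

\begin{document}
\title{An elementary derivation of the eigenvalue densities for spiked and general variance Wishart $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forrester showed that the spiked Wishart $\beta$-ensemble, defined by a random bidiagonal matrix, can also be built from rank one updates. He computed its eigenvalue PDF, and that of its general variance extension. We give a short proof of these results. With the coefficients of two characteristic polynomials as coordinates, the two constructions are seen to have the same joint PDF. The spiked case then needs no Jack polynomials. For general variance the known proofs depend on the Okounkov--Olshanski integral formula and on a translation property of the series ${}_0\mathcal F_0$. We obtain the first by interchanging two Dirichlet averages, and deduce the second from the first.
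\end{abstract}

\section{Introduction}
\subsection{Background}
Fix $\beta>0$, an integer $N\ge1$ and a real number $n>N-1$, and put $\theta=\beta/2$. We write $\chi_m^2$ for a random variable with probability density function (PDF) proportional to $x^{m/2-1}e^{-x/2}$, $x>0$.

The spiked Wishart $\beta$-ensemble of Bloemendal and Vir\'ag \cite{BV13}, with spike $b>0$, consists of the tridiagonal matrices
\begin{equation}\label{bid}
T=B^TB,\qquad
B^T=\begin{bmatrix}
\sqrt{u_N}&&&\\
\sqrt{v_{N-1}}&\sqrt{u_{N-1}}&&\\
&\ddots&\ddots&\\
&&\sqrt{v_1}&\sqrt{u_1}
\end{bmatrix}.
\end{equation}
The entries are independent, with $u_N\sim b\chi^2_{\beta n}$, and with $u_k\sim\chi^2_{\beta(n-N+k)}$, $v_k\sim\chi^2_{\beta k}$ for $k<N$. The case $b=1$ is the model of Dumitriu and Edelman \cite{DE02}.

A second construction, due to Forrester \cite{Fo13} and building on \cite{FR05}, allows for arbitrary variances $b_1,\dots,b_N>0$. Suppose first that $n$ is an integer. Start from the $n\times n$ zero matrix. At step $k$, diagonalize the current matrix and add $b_k\xi\xi^T$, where $\xi$ is a new random vector whose squared components are independent $\chi_\beta^2$ variables. The $k$ non-zero eigenvalues $\lambda^{(k)}$ after this step are the roots of the secular equation
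\begin{equation}\label{sec}
1-\frac{g_0}{x}-\sum_{j=1}^{k-1}\frac{g_j}{x-\lambda_j^{(k-1)}}=0,
\qquad g_0\sim b_k\chi^2_{\beta(n-k+1)},\quad g_j\sim b_k\chi^2_\beta\ \ (j\ge1),
\end{equation}
the $g_j$ being independent of each other and of the earlier steps. For real $n>N-1$ we take (\ref{sec}) as the definition.

Eigenvalues will be listed in decreasing order. For $\lambda=(\lambda_1,\dots,\lambda_k)$ set
$$
|\lambda|=\sum_j\lambda_j,\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j),\qquad
W_k(\lambda)=\Delta(\lambda)^\beta\prod_j\lambda_j^{\theta(n-k+1)-1}.
$$
For $\lambda$ and $y$ subject to the interlacing
\begin{equation}\label{int}
\lambda_1>y_1>\lambda_2>\cdots>y_{N-1}>\lambda_N>0,
\end{equation}
and with $\gamma=\theta(n-N+1)-1$, set
$$
R(\lambda,y)=\prod_{j,l}|\lambda_j-y_l|,\qquad
M(\lambda,y)=\Delta(\lambda)\Delta(y)R(\lambda,y)^{\theta-1}\prod_j\lambda_j^{\gamma}.
$$
Finally, in terms of the Jack polynomials $C_\kappa$ recalled in \S\ref{s41}, let
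\begin{equation}\label{F00}
\FF(z;\lambda)=\sum_{k=0}^\infty\ \sum_{|\kappa|=k,\ \ell(\kappa)\le N}
\frac{C_\kappa(z)C_\kappa(\lambda)}{k!\,C_\kappa(1^N)}.
\end{equation}
The main results of \cite{Fo13} can be collected as follows.

\begin{theorem}\label{main}
{\rm (i)} Let $\lambda$ be the eigenvalues of $T$, and $y$ those of $T$ with its first row and column deleted. Then $(\lambda,y)$ has the same distribution as the pair $(\lambda^{(N)},\lambda^{(N-1)})$ with $(b_1,\dots,b_N)=(1,\dots,1,b)$. The joint PDF is supported on {\rm(\ref{int})}, where it is proportional to
\begin{equation}\label{joint}
M(\lambda,y)\,e^{-(|\lambda|-|y|)/2b}\,e^{-|y|/2}.
\end{equation}
{\rm (ii)} For either construction in {\rm (i)}, the PDF of $\lambda$ is proportional to
\begin{equation}\label{spiked}
W_N(\lambda)e^{-|\lambda|/2}\int_{-\infty}^\infty e^{\sigma+it}
\prod_{j=1}^N\Big(\sigma+it-\frac{b-1}{2b}\lambda_j\Big)^{-\beta/2}dt .
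\end{equation}
Here powers take their principal values, $\sigma$ is any real number exceeding $\max_j (b-1)\lambda_j/2b$, and the integral means $\lim_{A\to\infty}\int_{-A}^A$.

\noindent
{\rm (iii)} For all $b_1,\dots,b_N>0$, the PDF of $\lambda^{(N)}$ is proportional to
\begin{equation}\label{general}
W_N(\lambda)e^{-|\lambda|/2}\,
\FF\Big(\frac{b_1-1}{2b_1},\dots,\frac{b_N-1}{2b_N};\lambda\Big).
\end{equation}
\end{theorem}

For the classical values of $\beta$, formulas of the type (\ref{spiked}) were found by Mo \cite{Mo12} and Wang \cite{Wa12}, and (\ref{general}) was proposed in \cite{Wa12}. In \cite{Fo13} the integral (\ref{spiked}) is printed with $\sigma=0$, which is permitted for $b<1$. Continuing to $b>1$ requires the line to be moved, as is done for the Gaussian analogue in \cite[Prop.~2.3]{Fo22}. Indeed for $\beta=2$ and $b>1$ the integral with $\sigma=0$ vanishes.

In \cite{Fo13} the two constructions are matched by computing their marginals separately. For $T$ this uses the Jacobian of \cite{DE02}. For the recursion it uses the integral formula of Okounkov and Olshanski \cite{OO97}, a generalized Kummer identity, a contour integral from \cite{Wa12} for even $\beta$, and continuation in $\beta$ by Carlson's theorem. Part (iii) is then read off from the recursion of Guhr and Kohler \cite{GK02}, which is quoted.

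The closest later work is that of Dubbs, Edelman, Koev and Venkataramana \cite{DEKV13}, who give a proof of (iii). They too start from the Jacobian of \cite{DE02}. They reprove the Okounkov--Olshanski formula from the orthogonality of the multivariate Hermite polynomials, and take the translation property of (\ref{F00}) from \cite{BF97}. Other derivations of the integral formula go through shifted Jack polynomials and a limit \cite{OO97}, or through a Baxter $Q$-operator \cite{KMS03}.

\subsection{The present approach and outline}
None of the results just listed will be assumed. In Section 2 we compare the two constructions before any integration is carried out. In suitable coordinates the only Jacobians needed are those of polynomial division and Lagrange interpolation. In Section 3 the integration over $y$ is written as a Dirichlet average, which gives (i) and (ii).

Section 4 identifies the iterated Dirichlet average with the series (\ref{F00}). The main observation is that averaging the Cauchy kernel of Jack theory gives a function which is visibly symmetric in its two sets of variables. An operator with this symmetry which is also triangular must be diagonal on the Jack polynomials. We quote only the definition of these polynomials, their Cauchy identity and their value at $1^N$.

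Several ingredients are borrowed. Passing between zeros and residues is the method of Dixon and Anderson \cite{An91}, applied to rank one updates in \cite{FR05}. The product formula for the resultant in \S\ref{s22} is in \cite{DE02,FR06}. Both single and double Dirichlet averages were studied by B.~C.~Carlson \cite{Ca77}. Combining triangularity with self-adjointness is Macdonald's device \cite[Ch.~VI]{Ma95}, and the expression of the elementary symmetric functions through Dirichlet variables is used in \cite{KMS03}. Propositions \ref{OO} and \ref{shift} are known statements. What we have not found in the literature is the symmetry argument (\ref{sym}), and the deduction of the second proposition from the first.

\section{Joint eigenvalue PDF for the two constructions}
\subsection{Polynomials as coordinates}
For a polynomial $r$, let $dr$ denote Lebesgue measure on its coefficients, the leading one being omitted when $r$ is required to be monic. Let $h$ be monic with real zeros $t_1>\cdots>t_m$. Then $dh=\Delta(t)\,dt$. If $\deg r<m$ we have
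$$
\frac{r(x)}{h(x)}=\sum_{j=1}^m\frac{g_j}{x-t_j},\qquad g_j=\frac{r(t_j)}{h'(t_j)},
$$
and $\sum_j g_j$ is the coefficient of $x^{m-1}$ in $r$. The linear map from the coefficients of $r$ to the values $r(t_j)$ has determinant $\pm\Delta(t)$, and $\prod_j|h'(t_j)|=\Delta(t)^2$. So for fixed $h$,
\begin{equation}\label{lag}
dg=\frac{dr}{\Delta(t)},\qquad \prod_j|g_j|=\frac{\prod_j|r(t_j)|}{\Delta(t)^2}.
\end{equation}

Now let $\phi$ and $\psi$ be monic of degrees $k$ and $k-1$. We say that they interlace if their zeros are real and strictly alternate. The signs of $h'(t_j)$ alternate, starting with $+$, so the intermediate value theorem gives two criteria.
\begin{itemize}
\item[(a)] If $\phi$ has simple real zeros, the pair interlaces if and only if all residues of $\psi/\phi$ are positive.
\item[(b)] If $\psi$ has simple real zeros, the pair interlaces if and only if all residues of $\phi/\psi$ are negative.
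\end{itemize}
Except in recurrences, we will take $\phi(x)=\prod_{j=1}^N(x-\lambda_j)$ and $\psi(x)=\prod_{l=1}^{N-1}(x-y_l)$.

\subsection{The bidiagonal matrix}\label{s22}
\begin{proposition}\label{Pbid}
The eigenvalues $\lambda$ of $T$, and $y$ of its bottom $(N-1)\times(N-1)$ block, have joint PDF proportional to {\rm(\ref{joint})} on the region {\rm(\ref{int})}.
\end{proposition}

\pf The diagonal entries of $T$ are $a_k=u_k+v_k$ (with $v_N=0$), and the squares of its off-diagonal entries are $s_k=u_{k+1}v_k$. By the Cholesky factorization, $(u,v)\mapsto(a,s)$ is a bijection onto the data with all $s_k>0$ and $T$ positive definite. Its Jacobian is triangular, with $da\,ds=u_2\cdots u_N\,du\,dv$. Since $\det T=\prod_k u_k$,
\begin{equation}\label{uv}
\prod_{k=1}^Nu_k^{\gamma+\theta(k-1)}\prod_{k=1}^{N-1}v_k^{\theta k-1}\,du\,dv
=(\det T)^\gamma\prod_{k=1}^{N-1}s_k^{\theta k-1}\,da\,ds .
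\end{equation}
Up to normalization, the distribution of $(u,v)$ is (\ref{uv}) multiplied by $\exp(-a_N/2b-\sum_{k<N}a_k/2)$. Taking traces shows this to be the exponential factor in (\ref{joint}).

The characteristic polynomials $\phi_k$ of the bottom $k\times k$ blocks satisfy $\phi_0=1$, $\phi_1=x-a_1$ and
\begin{equation}\label{rec}
\phi_k=(x-a_k)\phi_{k-1}-r,\qquad r=s_{k-1}\phi_{k-2}.
\end{equation}
Read this as division of $\phi_k$ by $\phi_{k-1}$. By (b) and (a), the pair $(\phi_k,\phi_{k-1})$ interlaces precisely when the remainder has this form with $s_{k-1}>0$ and $(\phi_{k-1},\phi_{k-2})$ interlacing. Thus $(a,s)\mapsto(\phi,\psi)=(\phi_N,\phi_{N-1})$ is a bijection from $\mathbb R^N\times(0,\infty)^{N-1}$ onto the interlacing pairs. Positive definiteness is the further condition $\lambda_N>0$.

For fixed $\phi_{k-1}$ the map $(a_k,r)\mapsto\phi_k$ is affine with determinant $\pm1$, and $dr=s_{k-1}^{k-2}\,ds_{k-1}\,d\phi_{k-2}$. Also, evaluating (\ref{rec}) at the zeros of $\phi_{k-1}$ shows that the resultants obey $|{\rm Res}(\phi_k,\phi_{k-1})|=s_{k-1}^{k-1}|{\rm Res}(\phi_{k-1},\phi_{k-2})|$. Iterating,
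$$
d\phi\,d\psi=\prod_{k=1}^{N-1}s_k^{k-1}\,da\,ds,\qquad R(\lambda,y)=\prod_{k=1}^{N-1}s_k^k .
$$
Hence (\ref{uv}) equals $(\det T)^\gamma R^{\theta-1}d\phi\,d\psi=M(\lambda,y)\,d\lambda\,dy$.
\epf

\subsection{The rank one update}
The same function $M$ governs a step of the recursion (cf.~\cite[Cor.~3]{FR05}).

\begin{proposition}\label{Pup}
Given $\lambda^{(N-1)}=y$, the PDF of $\lambda^{(N)}=\lambda$ is supported on {\rm(\ref{int})} and equals
\begin{equation}\label{cond}
\frac{M(\lambda,y)}{W_{N-1}(y)}\,e^{-(|\lambda|-|y|)/2b_N}
\end{equation}
times a constant independent of both $\lambda$ and $y$.
\end{proposition}

\pf The left-hand side of (\ref{sec}) with $k=N$ is $\phi/(x\psi)$, so we may use (\ref{lag}) with $h=x\psi$ and $r=x\psi-\phi$. The sign count leading to (b) shows that positivity of all the $g_j$ is equivalent to (\ref{int}). With $Y=\prod_l y_l$ we have $\sum_{j\ge0}g_j=|\lambda|-|y|$ and
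$$
g_0=\frac{\prod_j\lambda_j}{Y},\qquad
\prod_{j\ge1}g_j=\frac{R(\lambda,y)}{Y\Delta(y)^2},\qquad
dg=\frac{\Delta(\lambda)\,d\lambda}{Y\Delta(y)} .
$$
Substitute these into $g_0^\gamma\prod_{j\ge1}g_j^{\theta-1}\exp(-\sum_{j\ge0}g_j/2b_N)\,dg$. Since $W_{N-1}(y)=Y^{\gamma+\theta}\Delta(y)^{2\theta}$, the result is (\ref{cond}) times $d\lambda$.
\epf

\section{The spiked ensemble as a Dirichlet average}
\subsection{Integration over the interlaced eigenvalues}
We now fix $\lambda$ and replace $y$ by the residues $w_j$ in
\begin{equation}\label{w}
\frac{\psi(x)}{\phi(x)}=\sum_{j=1}^N\frac{w_j}{x-\lambda_j},\qquad\text{that is,}\qquad
\psi(x)=\sum_{j=1}^Nw_j\prod_{i\ne j}(x-\lambda_i).
\end{equation}
By (a), $w$ ranges over the simplex $w_j>0$, $\sum_jw_j=1$. The coefficient of $x^{N-2}$ gives $\sum_jw_j\lambda_j=|\lambda|-|y|$. Apply (\ref{lag}) with $h=\phi$, restricted to monic $r=\psi$. This gives $\prod_jw_j=R/\Delta(\lambda)^2$ and $dw_1\cdots dw_{N-1}=\Delta(y)\,dy/\Delta(\lambda)$, and so
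\begin{equation}\label{dir}
M(\lambda,y)\,dy=W_N(\lambda)\prod_{j=1}^Nw_j^{\theta-1}\,dw_1\cdots dw_{N-1}.
\end{equation}

Let $\langle\,\cdot\,\rangle$ denote the average over the Dirichlet distribution, that is, over the simplex with PDF $\Gamma(N\theta)\Gamma(\theta)^{-N}\prod_jw_j^{\theta-1}$. Inside an average, $y$ stands for the zeros of $\psi$ in (\ref{w}). These lie between $\min\lambda_j$ and $\max\lambda_j$, and are defined for all real $\lambda$, distinct or not. Put $F_0=1$ and, with $z'=(z_1,\dots,z_{N-1})$,
\begin{equation}\label{Frec}
F_N(z;\lambda)=\big\langle e^{z_N(|\lambda|-|y|)}F_{N-1}(z';y)\big\rangle .
\end{equation}
By induction $F_N$ is entire in $z$, and
\begin{equation}\label{Fsh}
F_N(0;\lambda)=1,\qquad F_N(z+c;\lambda)=e^{c|\lambda|}F_N(z;\lambda),
\end{equation}
where $z+c=(z_1+c,\dots,z_N+c)$.

\begin{proposition}\label{Pmarg}
With $z_k=-1/2b_k$, the PDF of $\lambda^{(N)}$ is proportional to $W_N(\lambda)F_N(z;\lambda)$. The joint PDF of $(\lambda^{(N)},\lambda^{(N-1)})$ is proportional to
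\begin{equation}\label{jg}
M(\lambda,y)\,e^{z_N(|\lambda|-|y|)}F_{N-1}(z';y).
\end{equation}
\end{proposition}

\pf Use induction, starting from $W_0F_0=1$. Multiplying (\ref{cond}) by $W_{N-1}(y)F_{N-1}(z';y)$ gives (\ref{jg}). By (\ref{dir}) and (\ref{Frec}), its integral over $y$ is proportional to $W_NF_N$.
\epf

If $b_1=\cdots=b_{N-1}=1$ then $F_{N-1}(z';y)=e^{-|y|/2}$ by (\ref{Fsh}), and (\ref{jg}) with $b_N=b$ is (\ref{joint}). Together with Proposition \ref{Pbid} this proves Theorem \ref{main}(i). We see too that the PDF of $\lambda$ is then proportional to
\begin{equation}\label{avg}
W_N(\lambda)e^{-|\lambda|/2}\big\langle e^{\sum_jw_jx_j}\big\rangle,\qquad x_j=\frac{b-1}{2b}\lambda_j .
\end{equation}

\subsection{The contour integral}
Let ${\rm Re}\,A_j>0$. In the product of gamma integrals $\prod_j\int_0^\infty g_j^{\theta-1}e^{-A_jg_j}dg_j$, substitute $g=\rho w$ with $\rho>0$ and $w$ in the simplex. This yields the classical formula
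\begin{equation}\label{feyn}
\prod_{j=1}^NA_j^{-\theta}
=\frac1{\Gamma(N\theta)}\int_0^\infty\rho^{N\theta-1}\big\langle e^{-\rho\sum_jw_jA_j}\big\rangle\,d\rho
=\Big\langle\Big(\sum_jw_jA_j\Big)^{-N\theta}\Big\rangle .
\end{equation}
Take $A_j=\sigma+it-x_j$ with $\sigma>\max_jx_j$. The first equality then exhibits $\prod_j(\sigma+it-x_j)^{-\theta}$ as the Fourier transform of
$$
\frac{\rho^{N\theta-1}e^{-\sigma\rho}}{\Gamma(N\theta)}\big\langle e^{\rho\sum_jw_jx_j}\big\rangle\,\mathbf 1_{\rho>0}.
$$
This function is integrable, and is smooth near $\rho=1$. Fourier inversion at that point gives
$$
\big\langle e^{\sum_jw_jx_j}\big\rangle=\frac{\Gamma(N\theta)}{2\pi}\lim_{A\to\infty}\int_{-A}^Ae^{\sigma+it}\prod_{j=1}^N(\sigma+it-x_j)^{-\theta}\,dt .
$$
Substitution in (\ref{avg}) proves Theorem \ref{main}(ii).

\section{General variance}
In view of Proposition \ref{Pmarg} and (\ref{Fsh}), part (iii) will follow once we show that $F_N$ is the series (\ref{F00}).

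\subsection{Jack polynomials}\label{s41}
We use three facts from \cite[\S VI.10]{Ma95}, the Jack parameter being $1/\theta$. For a partition $\kappa$ let
$$
[u]_\kappa=\prod(u+j-1-\theta(i-1)),\quad
H_\kappa=\prod({\rm arm}+\theta\,{\rm leg}+1),\quad
H'_\kappa=\prod({\rm arm}+\theta\,{\rm leg}+\theta).
$$
The products run over the squares $(i,j)$ of $\kappa$, with ${\rm arm}=\kappa_i-j$ and ${\rm leg}=\kappa_j'-i$.
\begin{itemize}
\item[(J1)] The symmetric function $P_\kappa$ is the monomial function $m_\kappa$ plus a combination of the $m_\mu$ with $\mu<\kappa$ in dominance order. In $N$ variables it therefore vanishes if $\ell(\kappa)>N$, and the remaining $P_\kappa$ form a basis.
\item[(J2)] With $Q_\kappa=(H'_\kappa/H_\kappa)P_\kappa$, and $p_r$ the power sums,
$$
\Pi(\lambda;t):=\prod_{i,j}(1-t_i\lambda_j)^{-\theta}
=\exp\Big(\theta\sum_{r\ge1}\frac{p_r(\lambda)p_r(t)}r\Big)=\sum_\kappa P_\kappa(\lambda)Q_\kappa(t).
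$$
\item[(J3)] $P_\kappa(1^N)=[N\theta]_\kappa/H'_\kappa$.
\end{itemize}
The normalization in (\ref{F00}) is $C_\kappa=|\kappa|!\,P_\kappa/H_\kappa$. By (J3) that series is therefore
\begin{equation}\label{K}
K_N(z;\lambda)=\sum_{\ell(\kappa)\le N}\Phi^N_\kappa(\lambda)Q_\kappa(z),\qquad
\Phi_\kappa^N(\lambda):=\frac{P_\kappa(\lambda_1,\dots,\lambda_N)}{[N\theta]_\kappa}.
\end{equation}
It is symmetric under $z\leftrightarrow\lambda$. For now we regard it as a formal power series.

\subsection{Two Dirichlet averages}
By (\ref{dir}), the following is the integral formula of \cite[\S6]{OO97}.

\begin{proposition}\label{OO}
For $\ell(\kappa)\le N-1$ we have $\langle\Phi^{N-1}_\kappa(y)\rangle=\Phi^N_\kappa(\lambda)$.
\end{proposition}

\pf For a symmetric polynomial $f$ in $N$ variables put $(Lf)(\lambda)=\langle f(y,0)\rangle$. By (\ref{w}) the elementary symmetric functions satisfy
$$
e_r(y,0)=\sum_jw_j\,e_r(\lambda)\big|_{\lambda_j=0}.
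$$
So $Lf$ is a polynomial, and it is symmetric because the $w_j$ are exchangeable. Moreover, every monomial in $Le_{\kappa'}$ already occurs in $e_{\kappa'}=\prod_ie_{\kappa_i'}$. Like $P_\kappa$, the function $e_{\kappa'}$ is $m_\kappa$ plus lower terms \cite[I.(2.3)]{Ma95}. It follows that $L$ is triangular,
$$
LP_\kappa=\sum_{\mu\le\kappa}l_{\kappa\mu}P_\mu .
$$

Next take $t=(t_1,\dots,t_N)$ and $\lambda$ real and small. Setting $x=1/t_i$ in (\ref{w}) gives
$$
\frac{\prod_l(1-t_iy_l)}{\prod_j(1-t_i\lambda_j)}=\sum_j\frac{w_j}{1-t_i\lambda_j}=:A_i .
$$
Hence $\Pi(y;t)=\Pi(\lambda;t)\prod_{i=1}^NA_i^{-\theta}$. Write this product by (\ref{feyn}) as an average over an independent copy $w'$ of $w$. We obtain
\begin{equation}\label{sym}
\sum_\kappa(LP_\kappa)(\lambda)Q_\kappa(t)=\langle\Pi(y;t)\rangle
=\Pi(\lambda;t)\Big\langle\Big(\sum_{i,j=1}^N\frac{w_i'w_j}{1-t_i\lambda_j}\Big)^{-N\theta}\Big\rangle_{w,w'} .
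\end{equation}
The right-hand side is unchanged by $\lambda\leftrightarrow t$, as is seen by interchanging $w$ and $w'$. The matrix $(H'_\kappa/H_\kappa)\,l_{\kappa\mu}$ is thus symmetric. Being also triangular, it is diagonal, so $LP_\kappa=l_{\kappa\kappa}P_\kappa$. At $\lambda=1^N$ we have $y=1^{N-1}$, and (J3) gives $l_{\kappa\kappa}=[(N-1)\theta]_\kappa/[N\theta]_\kappa$.
\epf

\subsection{Translations and the series ${}_0\mathcal F_0$}
Adding a constant to every $\lambda_j$ in (\ref{w}) adds the same constant to every $y_l$. This gives the one further property of $K_N$ that we need, which is the identity taken from \cite{BF97} in \cite{DEKV13}.

\begin{proposition}\label{shift}
We have $K_N(z+c;\lambda)=e^{c|\lambda|}K_N(z;\lambda)$.
\end{proposition}

\pf On symmetric polynomials in $N$ variables, $D=\sum_j\partial/\partial\lambda_j$ acts as $N\,\partial/\partial p_1+\sum_{r\ge2}rp_{r-1}\,\partial/\partial p_r$. Hence
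$$
DP_\kappa=\sum_{|\mu|=|\kappa|-1}(N\theta\,\pi_{\kappa\mu}+\tau_{\kappa\mu})P_\mu ,
$$
where $\pi_{\kappa\mu}$ and $\tau_{\kappa\mu}$ do not depend on $N$, and $\partial P_\kappa/\partial p_1=\theta\sum_\mu\pi_{\kappa\mu}P_\mu$. Differentiating (J2) with respect to $p_1(\lambda)$ shows that
\begin{equation}\label{pieri}
\sum_\kappa\pi_{\kappa\mu}Q_\kappa=p_1Q_\mu .
\end{equation}
In the normalization (\ref{K}), for $\ell(\kappa)\le N$,
$$
D\Phi^N_\kappa=\sum_{\ell(\mu)\le N}c_{\kappa\mu}(N)\,\Phi_\mu^N,\qquad
c_{\kappa\mu}(N)=(N\theta\,\pi_{\kappa\mu}+\tau_{\kappa\mu})\frac{[N\theta]_\mu}{[N\theta]_\kappa}.
$$
Take this expansion in $N-1$ variables $y$ and average it. The average commutes with translations, hence with $D$. So Proposition \ref{OO} gives $c_{\kappa\mu}(N-1)=c_{\kappa\mu}(N)$ whenever $\ell(\kappa),\ell(\mu)\le N-1$.

Thus $c_{\kappa\mu}(N)$ is constant for $N\ge\max(\ell(\kappa),\ell(\mu))$, and equals its limit as $N\to\infty$. Since $[u]_\kappa$ is monic of degree $|\kappa|$ in $u$, that limit is $\pi_{\kappa\mu}$. From (\ref{K}) and (\ref{pieri}) we now read off $DK_N=|z|K_N$. Interchanging $z$ and $\lambda$ gives $\sum_j\partial K_N/\partial z_j=|\lambda|K_N$, which integrates to the stated identity.
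\epf

Proposition \ref{OO} and (J1) tell us that $K_N((z',0);\lambda)=\langle K_{N-1}(z';y)\rangle$. Using Proposition \ref{shift} to move the last variable to zero, and then to undo the translation,
$$
K_N(z;\lambda)=e^{z_N|\lambda|}\big\langle K_{N-1}(z'-z_N;y)\big\rangle
=\big\langle e^{z_N(|\lambda|-|y|)}K_{N-1}(z';y)\big\rangle .
$$
This is the recurrence (\ref{Frec}), and $K_0=1$. Therefore $K_N=F_N$ as power series in $z$. Because $F_N$ is entire in $z$, the series (\ref{F00}) converges to it. Finally $-1/2b_k=(b_k-1)/2b_k-1/2$, so Proposition \ref{Pmarg} and (\ref{Fsh}) give (\ref{general}). This completes the proof of Theorem \ref{main}.

\subsection{Two further formulas}
We remark that the two other finite $N$ densities and distributions computed in \cite{Fo13} follow from the same working.

First, induction in (\ref{Frec}) gives $F_N(z;\lambda+s)=e^{s|z|}F_N(z;\lambda)$. When $\gamma=0$ the weight $W_N$ is translation invariant. By Proposition \ref{Pmarg} the probability that $(0,s)$ is free of eigenvalues is then $\exp(-s\sum_k1/2b_k)$.

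Second, let $y$ have $N$ positive entries, with PDF proportional to $\Delta(y)^\beta e^{-|y|/2}$. Let $\lambda$ be the roots of $\sum_jg_j/(x-y_j)=1$, for independent $g_j\sim b\chi_\beta^2$. Applying (\ref{lag}) with $h(x)=\prod_j(x-y_j)$ shows that the joint PDF is proportional to
$$
\Delta(\lambda)\Delta(y)\prod_{j,l=1}^N|\lambda_j-y_l|^{\beta/2-1}\,e^{-(|\lambda|-|y|)/2b}\,e^{-|y|/2},
\qquad \lambda_1>y_1>\cdots>\lambda_N>y_N>0 .
$$
In \cite[\S4]{Fo13} the case $\beta=4$ is combined with known limit theorems from last passage percolation to describe the soft edge. That application is unaffected, and we do not rederive those limit theorems.

\end{document}
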